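\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Sz}{\mathbb S_0}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\T}{\mathbf T}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\uloc}{\mathrm{ul}}

\begin{document}
\title[Phase ordering in the Beris--Edwards model]{An optimal bound on the rate of phase ordering in the Beris--Edwards model for nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After a quench into the nematic phase, orientational order is expected to spread over distances of order $t^{1/2}$, with the energy per unit volume decaying like $1/t$ up to logarithms. One half of this law is proved. For the planar Beris--Edwards model with ergodic, statistically isotropic initial data, the energy per unit area is not integrable in time. Inertia, backflow, flow alignment and a $Q$-dependent viscosity are included, and no scaling hypothesis is made. The divergence of the integral can be arbitrarily slow. In three dimensions the same bound holds for the Landau--de Gennes gradient flow, and for every weak solution of the full system whose correlation length stays finite. The proof rests on an estimate for the evolution of the orientational correlations which is uniform in the length scale.
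\end{abstract}

\maketitle

\section{Introduction}

A liquid crystal which is cooled rapidly from the isotropic into the nematic phase selects unrelated orientations at distant points. The result is a texture full of defects, which then coarsens. Experiments \cite{CDTY} and scaling arguments \cite{Bray,BR} indicate that its length scale grows like $t^{1/2}$, possibly with logarithmic corrections. Fluid motion could change this law. It changes the growth exponent of binary mixtures \cite{Siggia}, and in nematics it accelerates defects considerably \cite{TDY}. Simulations of the Beris--Edwards model by Denniston, Orlandini and Yeomans \cite{DOY} nevertheless show the same scaling with and without flow. The purpose of this paper is to prove a corresponding bound.

Let $d\in\{2,3\}$ and let $\Sz$ be the space of symmetric traceless $d\times d$ matrices. The Beris--Edwards system \cite{BE} for the velocity $u$, the pressure $p$ and the order tensor $Q\in\Sz$ reads
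\begin{equation}\label{BE}
\begin{split}
\rho(\p_tu+u\cdot\nabla u)+\alpha u+\nabla p&=\diverg\bigl(\nu(Q)D(u)+\sigma(Q,H)+\tau(Q)\bigr),\\
\diverg u&=0,\\
\p_tQ+u\cdot\nabla Q-S(\nabla u,Q)&=\Gamma H
\end{split}
\end{equation}
in $(0,\infty)\times\R^d$. Here $D=D(u)$ and $W$ are the symmetric and skew parts of $\nabla u$, and with $\tilde Q=Q+\mathbb I/d$,
\begin{align*}
H&=\lambda\Delta Q-f'(Q),\qquad \tau(Q)_{ij}=-\lambda\,\p_iQ:\p_jQ,\\
S(\nabla u,Q)&=(\xi D+W)\tilde Q+\tilde Q(\xi D-W)-2\xi(Q:\nabla u)\tilde Q,\\
\sigma(Q,H)&=QH-HQ-\xi(\tilde QH+H\tilde Q)+2\xi(Q:H)Q .
\end{align*}
The constants $\lambda,\Gamma$ are positive and the alignment parameter $\xi$ is real. The density $\rho$ and the substrate friction $\alpha$ are nonnegative; the usual model has $\rho>0$ and $\alpha=0$. The viscosity $\nu\in C^1(\Sz)$ is frame indifferent and bounded below by a positive constant. Finally, $f'$ is the gradient in $\Sz$ of
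\[
f=f_B-\min f_B,\qquad f_B(Q)=\frac a2|Q|^2-\frac b3\tr Q^3+\frac c4|Q|^4,\qquad b,c>0 .
\]
We work in the nematic regime, that is, $a<0$ if $d=2$ and $27ac<b^2$ if $d=3$. Then $f$ vanishes exactly on a manifold
\[
\cN=\{s_+(n\otimes n-\mathbb I/d):|n|=1\},\qquad s_+>0,
\]
and its Hessian is positive definite in the normal directions, cf.\ \cite{MZ}. The common norm of the tensors in $\cN$ is denoted by $q$.

Coarsening goes on forever only in an infinite sample. We therefore consider random solutions whose law is translation invariant, and write $\av\cdot$ for the expected value per unit volume. The free energy, the total energy and the dissipation per unit volume are
\[
\cF(t)=\Bigl\langle\frac\lambda2|\nabla Q|^2+f(Q)\Bigr\rangle,\qquad
\cE(t)=\cF(t)+\frac\rho2\av{|u|^2},
\]
\[
\cB(t)=\bigl\langle\nu(Q)|D(u)|^2+\alpha|u|^2+\Gamma|H|^2\bigr\rangle .
\]
With $Q_\ell=e^{\ell^2\Delta}Q$, the average of $Q$ at scale $\ell$, we define the correlation length
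\[
L(t)=\inf\bigl\{\ell>0:\av{|Q_\ell(t)|^2}\le q^2/2\bigr\}\in[0,\infty].
\]
A smooth texture of scale $L$ has $\cF\approx L^{-2}$. Point defects in the plane, or disclination lines in space, at mutual distance $L$ give $\cF\approx L^{-2}\log L$. Thus the $t^{1/2}$ law corresponds to an energy of order $1/t$, up to logarithms.

The existing analysis of \eqref{BE} mostly concerns finite total energy. Paicu and Zarnescu \cite{PZ} constructed weak solutions in the whole space for $\xi=0$ and proved regularity in the plane. Abels, Dolzmann and Liu \cite{ADL} introduced the viscosity $\nu(Q)$ and obtained local strong solutions in bounded domains. Cavaterra et al.\ \cite{CRWX} proved global regularity on the two-dimensional torus for all $\xi$. For the equation without flow, Kirr, Wilkinson and Zarnescu \cite{KWZ} studied the correlation function of solutions which decay at infinity.

Rigorous bounds on coarsening rates go back to Kohn and Otto \cite{KO}, and were extended to viscous mixtures in \cite{BOS}. Their method uses the conservation of the order parameter in an essential way, and $Q$ is not conserved. Results for nonconserved dynamics include the motion of kinks on the line \cite{ER}, bounds on the energy flux in extended systems \cite{GS}, and the initial formation of interfaces from random data \cite{HLR}. We know of no earlier rigorous bound on the coarsening rate of a nematic, with or without flow.

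We call a random pair $(u_0,Q_0)$ with $\diverg u_0=0$ a \emph{quench} if
\begin{itemize}
\item it is bounded by a deterministic constant in the uniformly local space $H^1_\uloc\times H^2_\uloc$;
\item its law is invariant and ergodic under translations;
\item its law is invariant under $(u_0,Q_0)\mapsto(Ou_0(O^T\cdot),OQ_0(O^T\cdot)O^T)$ for every rotation $O$ of the cube $[-1,1]^d$.
\end{itemize}
If $d=2$ and $\xi=0$, then $(u,Q)\mapsto(u,-Q)$ is a symmetry of \eqref{BE}, and invariance under this map may replace the third condition. The basic example is a fluid at rest with a mollified field of independent, uniformly distributed orientations. The main result is the following.

\begin{theorem}\label{main}
Let $d=2$, $\rho>0$, and let $(u_0,Q_0)$ be a quench. If $\xi\ne0$, assume that $q^2\le\frac12$ and $|Q_0|^2\le\frac12$. Then \eqref{BE} has almost surely a unique global strong solution, $L(t)$ is finite for all $t$, and
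\begin{equation}\label{mainbound}
\int_0^\infty\cE\,dt\ \ge\ \int_0^\infty\sqrt{\cF\cE}\,dt=\infty .
\end{equation}
If $\alpha>0$, then already $\int_0^\infty\cF\,dt=\infty$.
\end{theorem}

In particular, $\cE(t)=O(t^{-1}(\log t)^{-1-\delta})$ is impossible for every $\delta>0$. If the length $\cE^{-1/2}$ has a growth exponent, then that exponent is at most $1/2$. The hypothesis for $\xi\neq0$ says that the eigenvalues lie in the physical range $[-\frac12,\frac12]$.

Theorem~\ref{main} is derived from an estimate for weak solutions in two and three dimensions. This estimate also covers the Stokes regime $\rho=0$, in which $\cE=\cF$, and it applies to deterministic periodic solutions with constants independent of the period.

\begin{theorem}\label{weak}
Let $d\in\{2,3\}$ and $\xi\in\R$. There are $\varepsilon_0,C>0$, depending only on the coefficients, such that every homogeneous weak solution has the following properties.
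\begin{itemize}
\item[(i)] Suppose that $L(t)<\infty$ for all $t$. Then $\int_1^\infty\sqrt{\cE(t)/t}\,dt=\infty$. Moreover \eqref{mainbound} holds if $\rho>0$, and $\int_0^\infty\cF\,dt=\infty$ if $\alpha>0$.
\item[(ii)] Suppose that $\cE(0)\le\varepsilon_0$, and that $L<\infty$ and $\cE L^2\le\kappa$ on $[0,t]$. Then, with $t_0=1/\cE(0)$,
\[
\cE(t)\ge\frac1{C\kappa\,(t+t_0)},\qquad L(t)\le C\kappa\,(t+t_0)^{1/2}.
\]
\end{itemize}
\end{theorem}

For a configuration of defects with a single length scale one expects $\kappa\approx\log L$, and (ii) then gives $L(t)\lesssim t^{1/2}\log t$ at every large time. Without information of this kind, \eqref{mainbound} cannot be improved.

\begin{theorem}\label{sharp}
Let $d=2$, $\rho>0$, $\xi=\alpha=0$, and let $\nu$ be constant. For every function $\Theta$ with $\Theta(T)\to\infty$ as $T\to\infty$, there is a quench with $u_0=0$ such that
\[
\cE(t)\le\frac C{1+t}\quad\text{for all }t,\qquad\int_0^T\cE\,dt\le\Theta(T)\quad\text{for all large }T .
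\]
\end{theorem}

For the gradient flow $\p_tQ=\Gamma H$ the bound is unconditional in both dimensions, and it is quantitative for data with a finite range of dependence, see Proposition~\ref{gradient}.

Three things are not proved here. There is no bound in the opposite direction, so it is not shown that coarsening takes place. For $\rho>0=\alpha$ the kinetic energy cannot be removed from \eqref{mainbound} by our method. For the full system in three dimensions, we know that $L$ is finite only as long as the solution is strong, and global regularity is open.

The proof has two parts. First, we project $Q$ onto $\cN$. This removes the bulk force near $\cN$, and every remaining term in the equation is either a divergence or is bounded by the energy density. Hence the order at scale $\ell$ changes at a rate of at most $C\cE$, \emph{whatever the size of $\ell$}. If $\cE$ were integrable, every fixed scale would eventually be ordered. Going backwards in time, all scales would then be ordered at one and the same finite time. This is carried out in Section~\ref{sec:order}, and may be seen as a rigorous counterpart of the energy-scaling argument of Bray and Rutenberg \cite{BR}.

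Second, symmetry and ergodicity forbid long-range order at a finite time, provided that the solution is determined by its data. A similar use of symmetry and ergodicity appears in the work of Nanda, Newman and Stein \cite{NNS} on zero-temperature Ising dynamics. The necessary well-posedness theory for data of infinite energy is given in Section~\ref{sec:wp}, and Theorem~\ref{main} is proved in Section~\ref{sec:main}. Section~\ref{sec:sharp} contains the proof of Theorem~\ref{sharp}, and Section~\ref{sec:gradient} treats the gradient flow.

\section{Preliminaries}

\subsection{Notation}
Repeated indices are summed, $(\nabla u)_{ij}=\p_ju_i$ and $(\diverg F)_i=\p_jF_{ij}$. The letters $C$ and $c_0$ stand for large and small positive constants which may vary. We put $\|F\|_{H^k_\uloc}=\sup_y\|F\|_{H^k(B_1(y))}$. For $R\ge1$ and $y\in\R^d$ we use the weights
\[
w=w_{R,y}=\bigl(1+|x-y|^2/R^2\bigr)^{-(d+1)/2},\qquad\|F\|_w^2=\int_{\R^d}w|F|^2 .
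\]
They satisfy $|\nabla w|\le Cw/R$ and $w_{R,0}*w\le CR^dw$.

A random field is \emph{homogeneous} if its law is invariant under translations in $x$. For such a field let $\av F=\mathbb E\int_{[0,1]^d}F$ and $\|F\|=\av{|F|^2}^{1/2}$. If $\av{|J|+|\diverg J|}<\infty$, then $\av{\diverg J}=0$. For a solenoidal field, the choice $J=u\cdot\nabla u$ gives Korn's identity
\begin{equation}\label{korn}
\|\nabla u\|^2=2\|D(u)\|^2 .
\end{equation}
We write $F_\ell=e^{\ell^2\Delta}F=G_\ell*F$. Minkowski's inequality yields
\begin{equation}\label{moll}
\begin{gathered}
\av{|F_\ell|}\le\av{|F|},\qquad\|F_\ell\|\le\|F\|,\\
\|F(\cdot+z)-F\|\le|z|\,\|\nabla F\|,\qquad\|F-F_\ell\|\le C\ell\|\nabla F\| .
\end{gathered}
\end{equation}
By the spectral representation, $\|F_\ell\|$ is continuous and nonincreasing in $\ell$. If $F$ is ergodic, then $\|F_\ell\|\to|\av F|$ as $\ell\to\infty$, by the mean ergodic theorem.

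\subsection{Notions of solution}
A \emph{homogeneous weak solution} is a homogeneous random field $(u,Q)$ with the following properties.
\begin{itemize}
\item Almost surely $Q\in C([0,\infty);L^2_{\rm loc})\cap L^2_{\rm loc}([0,\infty);H^2_{\rm loc})$, and the last two equations of \eqref{BE} hold in the sense of distributions.
\item $\int_0^T(\|u\|^2+\|\nabla u\|^2)\,dt<\infty$ for all $T$.
\item After a modification on a null set of times, $\cE$ is finite and right continuous, and
\begin{equation}\label{energy}
\cE(t)+\int_s^t\cB\le\cE(s)\qquad\text{for }0\le s\le t .
\end{equation}
\end{itemize}
The momentum equation enters only through \eqref{energy}. By Fatou's lemma and lower semicontinuity, $\cF(t)\le\cE(t)$ for every $t$. A periodic weak solution which satisfies the energy inequality between almost all pairs of times is included: shift it by a vector which is uniformly distributed in the period cell. Then $\av\cdot$ is the average over that cell.

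For strong solutions we assume $\rho>0$ and write the momentum equation as
\[
\rho\,\p_tu+\alpha u+\nabla p=\diverg\T,\qquad\T=\nu(Q)D(u)+\sigma(Q,H)+\tau(Q)-\rho\,u\otimes u .
\]
As usual for flows without decay, an externally imposed pressure gradient has to be excluded. We require $\nabla p=\nabla\Delta^{-1}\diverg\diverg\T$ in the following sense. Let $E$ be the fundamental solution of $\Delta$, let $\eta\in C_c^\infty(\R^d)$ equal $1$ near the origin, and let $\eta_R=\eta(\cdot/R)$. Then
\begin{equation}\label{pressure}
\nabla p=\nabla p_R+Z_R,\qquad p_R=\p_i\p_j(\eta_RE)*\T_{ij},\qquad Z_R=\nabla\p_i\p_j\bigl((1-\eta_R)E\bigr)*\T_{ij}.
\end{equation}
The sum does not depend on $\eta$ or $R$. For periodic fields it is the usual pressure gradient.

A \emph{strong solution} on $[0,T]$ is a solution of \eqref{BE}, \eqref{pressure} in the uniformly local version of the class used in \cite{ADL}. That is,
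\begin{equation}\label{strong}
\sup_{t\le T}\bigl(\|u(t)\|_{H^1_\uloc}+\|Q(t)\|_{H^2_\uloc}\bigr)\le K
\end{equation}
for some $K$, and $\p_tu$, $\nabla^2u$, $\p_t\nabla Q$, $\nabla^3Q$ are bounded in $L^2((0,T)\times B_1(y))$ uniformly in $y$.

\subsection{Two algebraic facts}
The definitions give the familiar cancellation
\begin{equation}\label{cancel}
\sigma(Q,h):\nabla v+S(\nabla v,Q):h=0\qquad\text{for }Q,h\in\Sz .
\end{equation}
The second fact is that the bulk force does not turn the director.

\begin{lemma}\label{Phi}
There is $\Phi\in C_c^\infty(\Sz;\Sz)$ with $|\Phi|\le q$ such that for all $Q\in\Sz$
\[
|Q-\Phi(Q)|^2+(q-|\Phi(Q)|)^2+|D\Phi(Q)f'(Q)|\le Cf(Q).
\]
\end{lemma}

\begin{proof}
On the open set where the largest eigenvalue of $Q$ is simple, let $n$ be a corresponding unit eigenvector and put $\Pi(Q)=s_+(n\otimes n-\mathbb I/d)$. This map is smooth and equals the identity on $\cN$. Since $f'(Q)$ is a linear combination of $\mathbb I$, $Q$ and $Q^2$, we have $\Pi(Q+\varepsilon f'(Q))=\Pi(Q)$ for small $\varepsilon$. Hence $D\Pi(Q)f'(Q)=0$.

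Let $\Phi=\chi\Pi$, where $0\le\chi\le1$ is a smooth cut-off with compact support in this open set and $\chi=1$ near $\cN$. Near $\cN$ the second and third terms in the assertion vanish, and the first is at most $C\operatorname{dist}(Q,\cN)^2\le Cf(Q)$. Elsewhere $f(Q)\ge c_0(1+|Q|^4)$, and the estimate is clear.
\end{proof}

\subsection{Inequalities and a priori estimates}
The splitting \eqref{pressure} satisfies, for $w=w_{R,y}$ and $\diverg v=0$,
\begin{equation}\label{pest}
\|p_R\|_w+R\|Z_R\|_w\le C\|\T\|_w,\qquad\Bigl|\int w\,v\cdot\nabla p\Bigr|\le\frac CR\|v\|_w\|\T\|_w .
\end{equation}
Indeed, by scaling it suffices to take $R=1$. (For $d=2$, normalize $E$ to vanish on $|x|=R$; this does not change $\nabla p$.) The kernel of $p_1$ has compact support and a bounded Fourier transform, and $w$ is comparable to a constant on unit cubes. The kernel of $Z_1$ is bounded by $Cw_{1,0}$, so the Cauchy--Schwarz inequality and $w_{1,0}*w\le Cw$ apply. The second estimate follows from the first by an integration by parts in the term with $p_R$.

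For a strong solution we abbreviate
\[
e=1+\frac\rho2|u|^2+\frac\lambda2|\nabla Q|^2+f(Q),\qquad\beta=|\nabla u|^2+|\nabla^2Q|^2,\qquad g=e+\beta^{1/2}.
\]
Multiply the first equation of \eqref{BE} by $u$ and the third by $-H$. By \eqref{cancel} this gives the local energy law
\begin{equation}\label{local}
\begin{gathered}
\p_te+\nu|D(u)|^2+\alpha|u|^2+\Gamma|H|^2+u\cdot\nabla p=\diverg J,\\
J_j=\lambda\,\p_jQ:(S+\Gamma H)+(\nu D+\sigma+\tau)_{ij}u_i-e\,u_j .
\end{gathered}
\end{equation}
With a constant depending on $\sup|Q|$, we have
\begin{equation}\label{flux}
|J|\le Ce^{1/2}g,\qquad|\T|\le Cg .
\end{equation}
If $\diverg v=0$ and $\varphi$ is a cut-off function or $\varphi=\sqrt w$, then integration by parts gives
\begin{equation}\label{elliptic}
\int\varphi^2\bigl(|\nabla v|^2+|\nabla^2V|^2\bigr)\le C\int\varphi^2\bigl(|D(v)|^2+|\Delta V|^2\bigr)+C\int|\nabla\varphi|^2\bigl(|v|^2+|\nabla V|^2\bigr).
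\end{equation}
The next lemma will be used both for differences and for derivatives of solutions.

\begin{lemma}\label{linear}
Let $Q$ be bounded, let $V$ be $\Sz$-valued, let $\diverg v=0$, and suppose that
\begin{equation}\label{linsys}
\begin{split}
\rho\,\p_tv+\alpha v+\nabla\pi&=\diverg\bigl(\nu(Q)D(v)+\sigma(Q,\lambda\Delta V)+r_1\bigr),\\
\p_tV&=S(\nabla v,Q)+\Gamma\lambda\Delta V+r_2 .
\end{split}
\end{equation}
With $\varphi$ as above and $r=(r_1,r_2)$, put
\begin{gather*}
Y=\int\varphi^2\bigl(\rho|v|^2+\lambda|\nabla V|^2\bigr),\qquad N^2=\int\varphi^2\bigl(|\nabla v|^2+|\nabla^2V|^2\bigr),\\
I^2=\int|\nabla\varphi|^2\bigl(|v|^2+|\nabla V|^2\bigr).
\end{gather*}
Whenever all terms are integrable in time,
\[
\frac{dY}{dt}+c_0N^2\le C\bigl(\|\varphi r\|_{L^2}^2+I^2\bigr)-2\int\varphi^2v\cdot\nabla\pi ,
\]
where $C$ depends on $\sup|Q|$.
\end{lemma}

\begin{proof}
Test the equations with $\varphi^2v$ and $-\lambda\diverg(\varphi^2\nabla V)$ and add. The principal coupling terms cancel by \eqref{cancel}, which leaves the dissipation $\int\varphi^2(\nu|D(v)|^2+\alpha|v|^2+\Gamma\lambda^2|\Delta V|^2)$. The terms containing $r$ or $\nabla\varphi$ are at most $C(N+I)\|\varphi r\|_{L^2}+CNI$. Now use \eqref{elliptic} and Young's inequality.
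\end{proof}

\section{The evolution of order at a given scale}\label{sec:order}

In this section $(u,Q)$ is a homogeneous weak solution, and constants depend only on the coefficients of \eqref{BE}. We set
\[
P=\Phi(Q),\qquad\mu(t,\ell)=\|P_\ell(t)\|^2 .
\]
The following estimate is the key to all the lower bounds in this paper. Its right-hand side does not contain $\ell$.

\begin{prop}\label{speed}
For every $\ell>0$ the function $\mu(\cdot,\ell)$ is locally absolutely continuous, and for almost all $t$
\begin{equation}\label{speedlimit}
|\p_t\mu(t,\ell)|\le C\min\bigl\{\sqrt{\cB},\ \cF+\|u\|\sqrt{\cF}\bigr\}.
\end{equation}
\end{prop}

\begin{proof}
All terms in the equation for $Q$ are locally integrable, so the chain rule gives
\begin{equation}\label{Peq}
\p_tP+u\cdot\nabla P=D\Phi(Q)\bigl(S(\nabla u,Q)+\Gamma H\bigr).
\end{equation}
Since $\Phi$ has compact support, the right-hand side is bounded by $C(|\nabla u|+|H|)$, even if $Q$ is unbounded. Therefore $\av{|\p_tP|}$ is locally integrable in time. As $P$ is bounded, it follows that $\p_t\mu=2\av{P_\ell:(\p_tP)_\ell}$.

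\medskip\noindent\textit{Step 1: The bound by the dissipation.}
We use the commutator of DiPerna and Lions \cite{DL},
\[
\bigl(u\cdot\nabla P_\ell-(u\cdot\nabla P)_\ell\bigr)(x)=\int\bigl(u(x)-u(x-z)\bigr)\cdot\nabla G_\ell(z)\,P(x-z)\,dz .
\]
By \eqref{moll} its norm is at most $q\|\nabla u\|\int|z||\nabla G_\ell|\,dz=C\|\nabla u\|$. Moreover $2\av{P_\ell:u\cdot\nabla P_\ell}=\av{\diverg(u|P_\ell|^2)}=0$. Thus \eqref{Peq} and \eqref{korn} give
\[
|\p_t\mu|\le C(\|\nabla u\|+\|H\|)\le C\sqrt\cB .
\]

\medskip\noindent\textit{Step 2: The bound by the energy.}
Since $S$ is linear in $\nabla u$, there are $k_{ij}\in C_c^\infty(\Sz;\Sz)$ with $D\Phi(Q)S(\nabla u,Q)=k_{ij}(Q)\p_ju_i$. We also have $D\Phi(Q)\Delta Q=\Delta P-D^2\Phi(Q)(\p_jQ,\p_jQ)$. Hence \eqref{Peq} takes the form $\p_tP=\p_jX_j+X_0$, with the sum over $j=1,\dots,d$ and
\begin{align*}
X_j&=\Gamma\lambda\,\p_jP-u_jP+k_{ij}(Q)u_i,\\
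X_0&=-u_i\,Dk_{ij}(Q)\p_jQ-\Gamma\lambda D^2\Phi(Q)(\p_jQ,\p_jQ)-\Gamma D\Phi(Q)f'(Q).
\end{align*}
Clearly $\|X_j\|\le C(\sqrt\cF+\|u\|)$ and $\|\nabla P\|\le C\sqrt\cF$. By Lemma~\ref{Phi}, $\av{|X_0|}\le C(\cF+\|u\|\sqrt\cF)$. The assertion now follows from \eqref{moll} and
\[
\p_t\mu=-2\av{(\p_jP)_\ell:(X_j)_\ell}+2\av{P_\ell:(X_0)_\ell}.\qedhere
\]
\end{proof}

A state of small free energy is ordered on all scales well below $\cF^{-1/2}$. This has the following consequence.

\begin{lemma}\label{gap}
There is $\varepsilon_0>0$ with the following property. If $s\le t$, $L(s)<\infty$ and
\begin{equation}\label{gaphyp}
\cF(s)\le\varepsilon_0,\qquad\cF(t)\le\varepsilon_0,\qquad\cF(t)L(s)^2\le\varepsilon_0,
\end{equation}
then
\begin{equation}\label{cost}
\int_s^t\min\bigl\{\sqrt\cB,\ \cF+\|u\|\sqrt\cF\bigr\}\ge c_0 .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{Phi} and \eqref{moll} give, at every time and for every $\ell>0$,
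\[
\|P_\ell-Q_\ell\|\le C\sqrt\cF,\qquad\|P_\ell\|\ge\|P\|-\|P-P_\ell\|\ge q-C(1+\ell)\sqrt\cF .
\]
For small $\varepsilon_0$ this shows first that $\ell=L(s)$ is positive, so that $\|Q_\ell(s)\|^2\le q^2/2$ by continuity. It then shows that $\mu(s,\ell)\le\frac58q^2$ and $\mu(t,\ell)\ge\frac78q^2$. Integrate \eqref{speedlimit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
\textit{Proof of (i).} It is impossible that both $\liminf_{t\to\infty}\cF(t)=0$ and the integrand in \eqref{cost} is integrable at infinity. Otherwise we choose $s$ with $\cF(s)\le\varepsilon_0$ so large that its integral over $(s,\infty)$ is less than $c_0$. Since $L(s)<\infty$, there is $t>s$ satisfying \eqref{gaphyp}, and this contradicts \eqref{cost}.

We check that this impossible situation occurs whenever one of the assertions fails. Suppose that $\int_1^\infty\sqrt{\cE/t}\,dt<\infty$. Then $\cE\to0$. By \eqref{energy} and the monotonicity of $\cE$,
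\[
\int_T^{2T}\sqrt\cB\,dt\le\sqrt{T\cE(T)}\le C\int_{T/2}^T\sqrt{\cE(t)/t}\,dt ,
\]
and summation over $T=2^k$ shows that $\sqrt\cB$ is integrable.

If $\rho>0$ and $\sqrt{\cF\cE}$ is integrable, then so is $\cF+\|u\|\sqrt\cF\le C\sqrt{\cF\cE}$. If $\alpha>0$ and $\cF$ is integrable, then so is $\|u\|\sqrt\cF$, because $\int_0^\infty\|u\|^2\le\cE(0)/\alpha$. In both cases $\liminf\cF=0$.

\medskip\noindent\textit{Proof of (ii).}
Lemma~\ref{gap} with $s=t$ shows that $\cE(t)L(t)^2>\varepsilon_0$. In particular $\cE(t)>0$ and $\kappa>\varepsilon_0$. Put $m=\kappa\cE(t)/\varepsilon_0>\cE(t)$. If $m\ge\cE(0)$, the first inequality holds.

Otherwise $s_0=\inf\{s:\cE(s)\le m\}$ lies in $(0,t]$, and $\cE(s_0)\le m$ by right continuity. For $s<s_0$ we have $L(s)^2\le\kappa/m=\varepsilon_0/\cE(t)$, so \eqref{gaphyp} holds. Letting $s\uparrow s_0$ in \eqref{cost} gives
\[
c_0\le\int_{s_0}^t\sqrt\cB\le\sqrt{t\,\cE(s_0)}\le\sqrt{t\kappa\cE(t)/\varepsilon_0}.
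\]
This proves the first inequality. The second follows from $L(t)^2\le\kappa/\cE(t)$.
\end{proof}

\section{Well-posedness without decay at infinity}\label{sec:wp}

Throughout this section $\rho>0$, and all solutions are deterministic.

\begin{prop}\label{stable}
Let $d\in\{2,3\}$ and $w=w_{1,0}$. If $(u_1,Q_1)$ and $(u_2,Q_2)$ are strong solutions on $[0,T]$ which satisfy \eqref{strong}, then their difference $(v,V)$ obeys
\[
\sup_{t\le T}\|(v,V,\nabla V)(t)\|_w\le C(K,T)\,\|(v,V,\nabla V)(0)\|_w .
\]
\end{prop}

\begin{proof}
Both $Q_1$ and $Q_2$ are bounded by $CK$. The difference solves \eqref{linsys} with $Q=Q_1$, $\pi=p_1-p_2$ and
\[
|r|\le C\sum_{i=1}^2\bigl(|u_i|+|\nabla Q_i|\bigr)\bigl(|v|+|\nabla V|\bigr)+C\bigl(1+|\nabla u_2|+|\nabla^2Q_2|\bigr)|V| .
\]
On a unit ball, \eqref{strong} and $H^1\subset L^6$ give
\[
\|r\|_{L^2}\le C\bigl(\|(v,\nabla V)\|_{L^3}+\|V\|_{L^\infty}\bigr).
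\]
The embeddings $H^1\subset L^3$ and $H^2\subset L^\infty$ on that ball are compact. Let $z=\|(v,V,\nabla V)\|_w$, and let $N$, $I$, $Y$ be as in Lemma~\ref{linear} with $\varphi^2=w$. Summing over balls, we obtain $\|r\|_w\le\varepsilon N+C_\varepsilon z$ for every $\varepsilon>0$.

Furthermore $I\le Cz$. The pressure term, by \eqref{pest}, and $\frac d{dt}\|V\|_w^2$, by the equation for $V$, are both at most $Cz(N+\|r\|_w)$. For small $\varepsilon$, Lemma~\ref{linear} therefore gives $\frac d{dt}(Y+\|V\|_w^2)\le Cz^2$. Gronwall's inequality completes the proof.
\end{proof}

Global existence in the plane is obtained from weighted energy estimates in which the radius of the weight depends on the solution. Zelik \cite{Zelik} used such estimates for the Navier--Stokes equations, together with the maximum principle for the vorticity. That principle is not available here, and Step~3 below takes its place.

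\begin{prop}\label{global}
Let $d=2$, $\diverg u_0=0$ and $\|u_0\|_{H^1_\uloc}+\|Q_0\|_{H^2_\uloc}\le K_0$. If $\xi\ne0$, assume that $q^2\le\frac12$ and $|Q_0|^2\le\frac12$. Then there is a unique global strong solution, and \eqref{strong} holds with $K=K(K_0,T)$.
\end{prop}

\begin{proof}
In Steps 1--4 we consider a periodic strong solution on $[0,T]$. The constants may depend on $K_0$ and on an upper bound for $T$, but not on the period.

\medskip\noindent\textit{Step 1: A pointwise bound for $Q$.}
For $d=2$ we have $Q^2=\frac12|Q|^2\mathbb I$ and $f'(Q)=c(|Q|^2-q^2)Q$. Hence $\zeta=|Q|^2$ satisfies
\[
\p_t\zeta+u\cdot\nabla\zeta-\Gamma\lambda\Delta\zeta\le4\xi\bigl(\tfrac12-\zeta\bigr)\,Q:D(u)-2\Gamma c\,\zeta(\zeta-q^2).
\]
Let $m=\frac12$ if $\xi\neq0$, and $m=\max\{q^2,\sup|Q_0|^2\}$ if $\xi=0$. Test with $\zeta_+=(\zeta-m)_+$ over a period cell. The right-hand side contributes at most $4|\xi|\sup|Q|\,\|\nabla u\|_{L^2}\|\zeta_+\|_{L^4}^2$. The inequalities of Ladyzhenskaya and Gronwall give $\zeta_+=0$. Thus $|Q|^2\le m$.

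\medskip\noindent\textit{Step 2: The weighted energy estimate.}
Define
\[
M(t)=\sup_{s\le t}\,\sup_y\int_{B_1(y)}e(s),\qquad A_R(t)=\sup_y\int w_{R,y}\,e(t).
\]
These quantities are finite by periodicity, and $M\ge1$. Ladyzhenskaya's inequality on unit balls gives $\int_{B_1(y)}e^2\le CM\int_{B_1(y)}(e+\beta)$. Summing over balls, we find for $w=w_{R,y}$
\begin{equation}\label{gest}
\|g\|_w^2\le CM(t)\int w\,(e+\beta).
\end{equation}
Integrate \eqref{local} against $w$. By \eqref{elliptic} the dissipation is at least $c_0\int w\beta-C\int we$. By \eqref{flux} and \eqref{pest}, the flux and the pressure contribute at most $CR^{-1}(\int we)^{1/2}\|g\|_w$. With \eqref{gest} and Young's inequality we obtain
\begin{equation}\label{weighted}
\frac d{dt}\int we+c_0\int w\beta\le C\Bigl(1+\frac{M(t)}{R^2}\Bigr)\int we\qquad\text{for all }R\ge1,\ y\in\R^2 .
\end{equation}

\medskip\noindent\textit{Step 3: A bound for $M(T)$.}
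We apply \eqref{weighted} with two different radii. We have $A_R(0)\le CR^2$. If $R^2\ge M(t)$, then Gronwall's inequality on $[0,t]$ gives $A_R(t)\le CR^2$. Since $A_R$ increases with $R$, it follows that
\begin{equation}\label{AR}
A_R(t)\le C\bigl(R^2+M(t)\bigr)\qquad\text{for all }R\ge1,\ t\le T .
\end{equation}
Now let $0<\theta\le1$ and $t\le t'\le\min\{t+\theta,T\}$, and choose $R^2=1+\theta M(t')$. Then \eqref{weighted} gives $A_R(s)\le CA_R(t)$ for $t\le s\le t'$. Together with \eqref{AR} this yields
\[
M(t')\le M(t)+C\sup_{t\le s\le t'}A_R(s)\le C_1\bigl(M(t)+\theta M(t')\bigr),
\]
where $C_1\ge1$ does not depend on $\theta$, $t$ or $t'$. With $\theta=1/(2C_1)$ we get $M(t')\le2C_1M(t)$. After at most $T/\theta+1$ steps, $M(T)\le C$. Returning to \eqref{weighted} and \eqref{gest} with $R=1$, we conclude that
\begin{equation}\label{gint}
\sup_y\int_0^T\|g\|_{w_{1,y}}^2\,dt\le C .
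\end{equation}

\medskip\noindent\textit{Step 4: The higher-order estimate.}
For $k=1,2$ the fields $(v,V,\pi)=(\p_ku,\p_kQ,\p_kp)$ solve \eqref{linsys} with
\begin{equation}\label{rem}
|r|^2\le Ce\,(1+\beta).
\end{equation}
Let $w=w_{1,y}$, and let $\varphi$ be a cut-off which equals $1$ on $B_1(y)$ and is supported in $B_2(y)$. We apply Lemma~\ref{linear} and sum over $k$. Then $Y$ is comparable to $\int\varphi^2\beta$, and $I\le C\|g\|_w$. Ladyzhenskaya's inequality for $\varphi(\nabla u,\nabla^2Q)$ gives
\[
\|\varphi r\|_{L^2}^2\le C\|g\|_w^2+C\|g\|_w\,Y^{1/2}(N+I)\le\varepsilon N^2+C_\varepsilon\|g\|_w^2(1+Y).
\]

Normalize $p$ to have mean zero on $B_2(y)$. By \eqref{pest} and Poincar\'e's inequality for $p-p_1$, we have $\|p\|_{L^2(B_2(y))}\le C\|g\|_w$. Testing $\Delta p=\diverg\diverg\T$ with $\varphi^2p$ gives
\[
\|\varphi\nabla p\|_{L^2}\le C\|\varphi\nabla\T\|_{L^2}+C\|g\|_w\le C\bigl(N+\|\varphi r\|_{L^2}+\|g\|_w\bigr).
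\]
The pressure term in Lemma~\ref{linear} equals $4\int\varphi\,\pi\,v\cdot\nabla\varphi$, so it is at most $CI\|\varphi\nabla p\|_{L^2}$. Altogether,
\begin{equation}\label{higher}
\frac{dY}{dt}+c_0N^2\le C\|g\|_w^2\,(1+Y).
\end{equation}
By \eqref{gint} and Gronwall's inequality, $\sup_tY+\int_0^TN^2\le C$ uniformly in $y$. The equations then bound $\p_tu$ and $\p_t\nabla Q$. Hence all norms in the definition of a strong solution are bounded in terms of $K_0$ and $T$.

\medskip\noindent\textit{Step 5: Existence.}
For periodic data we use the Fourier--Galerkin method. Lemma~\ref{linear} with $\varphi=1$ applies to the derivatives of the approximations, because the test functions belong to the Galerkin space. There is no pressure term, and \eqref{rem} holds with a constant depending on $\sup|Q|\le C\|Q\|_{H^2}$. As in Step 4, $\frac d{dt}\|(u,Q)\|_{H^1\times H^2}^2+c_0N^2$ is bounded by an increasing function of $\|(u,Q)\|_{H^1\times H^2}$. The Aubin--Lions lemma gives a strong solution on a time interval which depends only on the period and on this norm of the data. By Steps 1--4 the solution extends to all times.

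For general data write $u_0=\nabla^\perp\psi$ with $|\psi(x)|\le C(1+|x|)$. Let $\chi_n=\chi(\cdot/n)$, where $0\le\chi\le1$ is a cut-off supported in $(-1,1)^2$ and equal to $1$ near the origin. The $2n$-periodic extensions of $(\nabla^\perp(\chi_n\psi),\chi_nQ_0)$ satisfy the hypotheses with $CK_0$ in place of $K_0$. By the uniform bounds and the Aubin--Lions lemma, a subsequence of the corresponding solutions converges locally to a solution of \eqref{BE} with the same bounds. The stresses $\T$ converge weakly in $L^2(0,T;L^2(w\,dx))$, so \eqref{pressure} is preserved. Uniqueness follows from Proposition~\ref{stable}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

It remains to exclude long-range order at finite times. We do this in both dimensions.

\begin{prop}\label{noorder}
Let $d\in\{2,3\}$, $\rho>0$, and let $(u_0,Q_0)$ be a quench. Suppose that almost surely there is a strong solution on $[0,T]$ which satisfies \eqref{strong} with a deterministic constant $K$. Then this solution is homogeneous, \eqref{energy} holds on $[0,T]$ with equality, and $\lim_{\ell\to\infty}\|Q_\ell(t)\|=0$ for all $t\le T$.
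\end{prop}

\begin{proof}
\textit{Step 1: Ergodicity and symmetry.}
Consider the set of all data which have a strong solution on $[0,T]$ with the bound $K$. It is invariant under translations and under the symmetries in the definition of a quench. By Proposition~\ref{stable}, the solution map is well defined on this set and Lipschitz continuous in the weighted norms. So it is measurable, and by uniqueness it commutes with the translations and the symmetries.

Consequently $(u,Q)$ is homogeneous, $Q(t)$ is ergodic, and $\av{Q(t)}$ is fixed by the symmetries. The only element of $\Sz$ which is fixed by all rotations of the cube, or by $Q\mapsto-Q$, is zero. The mean ergodic theorem gives $\|Q_\ell(t)\|\to|\av{Q(t)}|=0$.

\medskip\noindent\textit{Step 2: The energy law.}
Take the mean of \eqref{local}. The flux is integrable by \eqref{flux} and \eqref{strong}, so it drops out. In \eqref{pressure} the field $p_R$ is homogeneous, whence $\av{u\cdot\nabla p_R}=\av{\diverg(p_Ru)}=0$. The kernel of $Z_R$ has $L^1$ norm at most $C/R$. Therefore $|\av{u\cdot\nabla p}|\le CR^{-1}\|u\|\|\T\|$ for every $R$, and the pressure drops out as well.
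\end{proof}

Under the hypotheses of Theorem~\ref{main}, Proposition~\ref{global} provides a unique global strong solution with deterministic bounds. By Proposition~\ref{noorder} it is a homogeneous weak solution with $L(t)<\infty$ for all $t$. Theorem~\ref{weak}(i) gives the remaining assertions. \qed

\medskip
In the same way, the conclusions of Theorem~\ref{main} on $L$, $\cE$ and $\cF$ hold for $d=3$ and every $\xi$, provided that the hypothesis of Proposition~\ref{noorder} is satisfied for every $T$.

\section{Optimality of the bound}\label{sec:sharp}

We prove Theorem~\ref{sharp} with a defect-free texture that has small undulations on a sparse sequence of scales.

\medskip\noindent\textit{Step 1: The data.}
Choose $\ell_1\ge1$ and $\ell_{k+1}\ge2\ell_k$ such that the numbers $1/\ell_k$ are rationally independent and
\begin{equation}\label{sparse}
\#\{k:\ell_k^2\le T\}=o(\Theta(T))\qquad\text{as }T\to\infty .
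\end{equation}
Let $\omega_0,\omega_1,\dots$ be independent and uniformly distributed on $\R/2\pi\mathbb Z$. We write $x=x_1$ and look for a solution of the form
\[
Q=\frac{r(t,x)}{\sqrt2}\begin{pmatrix}\cos\vartheta(t,x)&\sin\vartheta(t,x)\\\sin\vartheta(t,x)&-\cos\vartheta(t,x)\end{pmatrix},\qquad u=(0,U(t,x)).
\]
The initial values are $r=q$, $U=0$ and, with a small $\delta>0$,
\[
\vartheta_0(x)=\omega_0+\delta\sum_{k\ge1}\bigl(\sin(x/\ell_k+\omega_k)-\sin\omega_k\bigr).
\]
All derivatives of $\vartheta_0$ are bounded. Translation by $y$ acts by $\omega_0\mapsto\vartheta_0(y)$ and $\omega_k\mapsto\omega_k+y/\ell_k$, and this preserves the law. So does $\omega_0\mapsto\omega_0+\pi$, which changes the sign of $Q_0$.

To prove ergodicity, expand a square integrable invariant function as $\sum_me^{im\omega_0}F_m(\omega_1,\omega_2,\dots)$. Each term is invariant, and $F_0$ is constant by rational independence. For $m\ne0$ and every $y$, invariance gives
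\[
\mathbb E|F_m|^2=\mathbb E\Bigl[\,\overline{F_m((\omega_k)_k)}\;F_m((\omega_k+y/\ell_k)_k)\;e^{im(\vartheta_0(y)-\omega_0)}\Bigr].
\]
On the right, replace $F_m$ by its conditional expectation given $\omega_1,\dots,\omega_n$. The error tends to zero as $n\to\infty$, uniformly in $y$. For $y=\pi\ell_{n+1}$, the integration over $\omega_{n+1}$ produces the factor $\mathbb E\,e^{-2im\delta\sin\omega_{n+1}}$, whose modulus $\gamma_m<1$ does not depend on $n$. Hence $\mathbb E|F_m|^2\le\gamma_m\mathbb E|F_m|^2$, and $F_m=0$. So the data form a quench.

\medskip\noindent\textit{Step 2: The solution.}
The first component of the momentum equation holds with $p=\T_{11}$, in agreement with \eqref{pressure}. With primes denoting $\p_x$, the other equations are
\begin{align*}
\p_t\vartheta&=\Gamma\lambda\,r^{-2}(r^2\vartheta')'+U',\qquad\rho\,\p_tU=\tfrac\nu2U''-\lambda(r^2\vartheta')'',\\
\p_tr&=\Gamma\lambda(r''-r\vartheta'^2)-\Gamma c\,(r^2-q^2)r .
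\end{align*}
For $X=(\vartheta',U)^T$ and $v=r-q$ they become
\begin{equation}\label{oned}
\begin{split}
\p_tX-AX''&=\mathbf n',\\
\p_tv-\Gamma\lambda v''+2\Gamma cq^2v&=-\Gamma\lambda rX_1^2-\Gamma c\,(3qv^2+v^3),
\end{split}
\end{equation}
where
\[
A=\begin{pmatrix}\Gamma\lambda&1\\-\lambda q^2/\rho&\nu/(2\rho)\end{pmatrix},\qquad
\mathbf n=\begin{pmatrix}2\Gamma\lambda\,v'X_1/r\\-\frac\lambda\rho\bigl((r^2-q^2)X_1\bigr)'\end{pmatrix}.
\]
The symmetric part of $A$ with respect to the scalar product with weights $(\lambda q^2,\rho)$ is positive definite. Hence $|e^{-sA}|\le Ce^{-c_0s}$ for $s\ge0$, and $e^{tA\p_x^2}$ is the convolution with a parabolically rescaled Schwartz function. We write $X=X_L+\Psi'$ with
\[
X_L=\delta\sum_{k\ge1}\frac{\cos(x/\ell_k+\omega_k)}{\ell_k}\,e^{-tA/\ell_k^2}\binom10,\qquad\Psi(t)=\int_0^te^{(t-s)A\p_x^2}\mathbf n(s)\,ds .
\]

Let $|\cdot|_k$ be the norm of the H\"older space $C^{k,1/2}(\R)$. Since $\ell_{k+1}\ge2\ell_k$, we have $|X_L(t)|_3\le C\delta(1+t)^{-1/2}$. For small $|v|_3$ we have $|\mathbf n|_2\le C|v|_3|X|_3$. The Schauder estimate on the last unit of time and the smoothing of the kernel give
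\[
|\Psi'(t)|_3\le C\sup_{(t-1)_+\le s\le t}|\mathbf n(s)|_2+C\int_0^{(t-1)_+}(t-s)^{-1/2}|\mathbf n(s)|_2\,ds .
\]
So the decay $(1+t)^{-3/2}$ of $\mathbf n$ produces the decay $(1+t)^{-1/2}$ of $\Psi'$. The semigroup in the equation for $v$ decays exponentially, and thus preserves the decay $(1+t)^{-1}$ of the right-hand side. All nonlinear terms are at least quadratic. For small $\delta$, the contraction principle therefore gives a global solution of \eqref{oned} with
\begin{equation}\label{decay}
(1+t)^{1/2}|X(t)|_3+(1+t)|v(t)|_3\le C\delta,\qquad|\mathbf n(t)|_2\le C(1+t)^{-3/2}.
\end{equation}
We recover $\vartheta$ by integrating its equation in time, and obtain the strong solution of \eqref{BE}.

\medskip\noindent\textit{Step 3: The energy.}
We have $\cE\le C\av{|X|^2+v^2+v'^2}$, so \eqref{decay} gives $\cE(t)\le C/(1+t)$. The field $\Psi$ is homogeneous, and it is bounded uniformly in time by \eqref{decay}. Multiply $\p_t\Psi=A\Psi''+\mathbf n$ by $\Psi$ in the scalar product above and take the mean. This gives
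\[
\int_0^\infty\|\Psi'\|^2\,dt\le C\int_0^\infty\av{|\Psi||\mathbf n|}\,dt\le C .
\]
By the independence of the phases, $\|X_L(t)\|^2\le C\sum_k\ell_k^{-2}e^{-c_0t/\ell_k^2}$. Therefore
\[
\int_0^T\cE\,dt\le C+C\sum_{k\ge1}\min\{1,T/\ell_k^2\}\le C\bigl(1+\#\{k:\ell_k^2\le T\}\bigr),
\]
and \eqref{sparse} completes the proof of Theorem~\ref{sharp}. \qed

\section{The gradient flow}\label{sec:gradient}

Without flow there is no obstacle to regularity in three dimensions, and correlations spread at most ballistically.

\begin{prop}\label{gradient}
Let $d\in\{2,3\}$, let $(0,Q_0)$ be a quench, and let $Q$ be the bounded solution of $\p_tQ=\Gamma H$ with $Q(0)=Q_0$. Then $\int_0^\infty\cF\,dt=\infty$. If the restrictions of $Q_0$ to any two sets at distance greater than $1$ are independent, then
\[
\int_0^T\cF\,dt\ge c_0\log\log T\qquad\text{for all large }T .
\]
\end{prop}

\begin{proof}
Since $f'(Q):Q>0$ for large $|Q|$, the maximum principle gives a global solution which is bounded uniformly in time. It is smooth for $t>0$. By Duhamel's formula, any two solutions with a common bound satisfy
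\begin{equation}\label{cone}
|Q-\hat Q|(t)\le e^{Ct}e^{\Gamma\lambda t\Delta}|Q_0-\hat Q_0| .
\end{equation}
As in Proposition~\ref{noorder}, it follows that $Q(t)$ is ergodic with mean zero, so that $L(t)<\infty$. Moreover $\frac d{dt}\cF=-\Gamma\|H\|^2$. Thus $(0,Q)$ is a homogeneous weak solution, with any value of $\rho$ and with $\cE=\cF$. The first claim follows from Theorem~\ref{weak}(i).

Now assume the independence condition. Let $Q^x$ be the solution whose datum equals $Q_0$ in $B_R(x)$ and vanishes elsewhere, where $R=\Lambda(1+t)$. By \eqref{cone},
\[
|Q(t,x)-Q^x(t,x)|\le Ce^{Ct-c_0R^2/t},
\]
which is small uniformly in $t$ if $\Lambda$ is large. For $|x|>2R+1$, the variables $Q^0(t,0)$ and $Q^x(t,x)$ are independent, and they have mean zero by symmetry. We can therefore fix $\Lambda$ so that $|\mathbb E[Q(t,0):Q(t,x)]|\le q^2/4$ for these $x$. Then
\[
\|Q_\ell(t)\|^2=\int(G_\ell*G_\ell)(x)\,\mathbb E[Q(t,0):Q(t,x)]\,dx\le\frac{q^2}4+C\Bigl(\frac{1+t}\ell\Bigr)^d ,
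\]
and hence $L(t)\le C_2(1+t)$.

If $\cF$ always exceeds $\varepsilon_0$, there is nothing to prove. Otherwise let $s$ be so large that $\cF(s)\le\varepsilon_0$, and put $t=s+C_2^2(1+s)^2$. If $\cF(t)L(s)^2\le\varepsilon_0$, then $\int_s^t\cF\ge c_0$ by Lemma~\ref{gap}. If not, then $\int_s^t\cF\ge(t-s)\cF(t)>\varepsilon_0$ by monotonicity. For large $T$, the interval $[0,T]$ contains at least $c_0\log\log T$ consecutive intervals of this form.
\end{proof}

\end{document}
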